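\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,times,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\bTheta}{\boldsymbol\Theta}
\newcommand{\bDelta}{\boldsymbol\Delta}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Leb}{\operatorname{Leb}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}

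\title{\textsc{A common height process for L\'evy trees and inhomogeneous continuum random trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every L\'evy tree, conditioned on its mass and on the jumps of its coding excursion, is an inhomogeneous continuum random tree with an explicit parameter, and that the resulting mixing measure is unique. This extends a theorem of Wang from stable trees to all critical and subcritical branching mechanisms of unbounded variation, with neither Grey's condition nor a density assumption. The main step is to construct the height process of an exchangeable excursion for every value of the parameter, a problem left open by Aldous, Miermont and Pitman. As an application, we extend the line-breaking construction of Goldschmidt and Hill beyond stable trees.
\end{abstract}

\section{Introduction}

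\subsection{Background}

Two families of continuum random trees generalise the Brownian tree of Aldous \cite{Al93} by allowing branch points of infinite degree.
\begin{itemize}
\item {\bf L\'evy trees} \cite{LGLJ98,DuLG02} describe the genealogy of continuous-state branching processes. They are obtained from an excursion of a spectrally positive L\'evy process through a functional of the path called the height process.
\item {\bf Inhomogeneous continuum random trees} (ICRTs) \cite{AP00,CP00} are indexed by a square-summable sequence $\bth=(\theta_0,\theta_1,\dots)$ and are built by cutting and gluing pieces of a half-line.
\end{itemize}
Aldous, Miermont and Pitman \cite{AMP04} associated with the $\bth$-ICRT an excursion $X^{\bth}$, derived from a bridge with exchangeable increments. When $\theta_0>0$ and $\sum_i\theta_i<\infty$, they extracted from $X^{\bth}$ a height process that codes the tree. They guessed that their formula remains valid whenever $\theta_0>0$; it has no meaning when $\theta_0=0$. They also claimed that L\'evy trees are mixings of ICRTs, in the same way as L\'evy bridges are mixings of extremal exchangeable bridges.

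Wang \cite{Wa22} proved this claim for stable trees, with the ranked jumps of the excursion as the random parameter. That proof goes through the shapes of spanning trees and avoids the height process of $X^{\bth}$, whose construction is recorded there as an open question. Blanc-Renaudie \cite{BR21} proved that a L\'evy tree is an ICRT with some random parameter whenever it is a Gromov--Prokhorov limit of Bienaym\'e trees. For L\'evy forests, Duquesne and Winkel \cite{DW26} have recently obtained such limit theorems throughout the unbounded variation case. Goldschmidt and Hill \cite{GH25} gave a line-breaking construction of the stable tree driven by a tilted subordinator, related it to Wang's theorem, and conjectured that it extends to other L\'evy trees under regularity conditions.

Thus the existence of some mixing is already known in wide generality. As far as we know, its identification with the jumps of the excursion has been limited to the stable case, and the height process of $X^{\bth}$ to the case treated in \cite{AMP04}. We remove both restrictions. The formula that defines the height process of a L\'evy excursion turns out to work for every $X^{\bth}$ and to code the $\bth$-ICRT. The mixing of trees is then the image, under a single functional, of a mixing of paths.

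Sections~\ref{sec:levy} and~\ref{sec:main} introduce the two families and state the results. Section~\ref{sec:outline} lists four propositions, which are proved in Sections~\ref{sec:exc}--\ref{sec:recov} and assembled in Section~\ref{sec:proofs}.

\subsection{L\'evy trees}\label{sec:levy}

Let $Z$ be a spectrally positive L\'evy process with $\E[e^{-\lambda Z_t}]=e^{t\psi(\lambda)}$, where
\[
\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}(e^{-\lambda x}-1+\lambda x)\,\pi(dx).
\]
We work under the standing assumptions of \cite{DuLG02}:
\begin{equation}\label{eq:psi}
\alpha,\beta\ge0,\qquad \int (x\wedge x^2)\,\pi(dx)<\infty,\qquad \beta>0\ \text{ or }\ \int_{(0,1)}x\,\pi(dx)=\infty .
\end{equation}
The last one says that $Z$ has unbounded variation; without it the genealogy is discrete \cite{LGLJ98}. Let $\bN$ be the excursion measure of $Z$ above its running infimum, with minus the infimum as local time. We write $\mathrm e$ for the excursion and $\zeta$ for its lifetime.

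For a c\`adl\`ag path $x$, let $I_x(s,t)$ be the infimum of $x$ between $s$ and $t$, and put
\begin{equation}\label{eq:Heps}
H^\epsilon_t(x)=\frac1\epsilon\int_0^t\one\{x_s<I_x(s,t)+\epsilon\}\,ds .
\end{equation}
Along some sequence $\epsilon_k\to0$, $H^{\epsilon_k}_t(\mathrm e)$ converges for $\bN(d\mathrm e)\,dt$-almost every $(\mathrm e,t)$ with $t<\zeta$. The limit is the \emph{height process} $H_t(\mathrm e)$ \cite[Sections 1.2 and 1.3]{DuLG02}. It has a continuous version exactly under Grey's condition $\int^\infty d\lambda/\psi(\lambda)<\infty$, which we do not assume.

Let $\mathbb T$ be the Gromov--Prokhorov space of rooted, complete, separable real trees $(T,d,\mu)$ carrying a probability measure. We write $\hgt(x)$ for the distance from $x$ to the root. An element of $\mathbb T$ is determined by the law of the array $(\hgt(x_i),d(x_i,x_j))_{i,j\ge1}$, where the $x_i$ are i.i.d.\ with law $\mu$ (see \cite{GPW09}). For a measurable $h:[0,1]\to\R_+$ and $s<t$, set
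\[
d_h(s,t)=d_h(t,s)=h_s+h_t-2\essinf_{[s,t]}h,\qquad d_h(s,s)=0.
\]
We say that $h$ \emph{codes} $(T,d,\mu)$ if the above array has the law of $(h_{U_i},d_h(U_i,U_j))_{i,j\ge1}$, where the $U_i$ are i.i.d.\ uniform on $[0,1]$. For a continuous excursion this is the usual coding, and in general it does not depend on the version of $h$.

The \emph{L\'evy tree} $\cT_\psi$ is the tree coded by $(H_{\zeta t}(\mathrm e))_{0\le t\le1}$, so its mass measure is normalised. Appendix~\ref{sec:app} checks that the ordinary infimum of the version of $H$ used in \cite{DuLG02} gives the same tree.

Finally, if a path $\omega$ has lifetime $r$ and ranked jumps $\bDelta(\omega)=(\Delta_1\ge\Delta_2\ge\cdots)$, completed with zeros if necessary, we set
\begin{equation}\label{eq:theta}
\bth(\omega)=\Big(\sqrt{2\beta/r},\ \Delta_1/r,\ \Delta_2/r,\ \dots\Big).
\end{equation}

\subsection{The Line-breaking Algorithm and the main results}\label{sec:main}

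The parameter space is
\[
\bTheta=\Big\{\bth:\ \theta_0\ge0,\ \ \theta_1\ge\theta_2\ge\dots\ge0,\ \ \|\bth\|^2=\sum_{i\ge0}\theta_i^2<\infty,\ \ \theta_0>0\text{ or }\sum_{i\ge1}\theta_i=\infty\Big\}.
\]
By \eqref{eq:psi}, $\bth(\mathrm e)\in\bTheta$ holds $\bN$-a.e. Indices $i\ge1$ with $\theta_i=0$ are ignored below.

\smallskip\noindent{\bf Line-breaking Algorithm} \cite{AP00,CP00}.
For each $i\ge1$, take a Poisson process of rate $\theta_i$ on $\R_+$. Its first point $\xi_i$ is called a \emph{hub}. Each later point is a \emph{cutpoint} of colour $i$, with \emph{joinpoint} $\xi_i$. Take also a Poisson process of intensity $\theta_0^2\,dy\,dz$ on $\{0<z<y\}$; each of its points gives a cutpoint $y$ of colour $0$, with joinpoint $z$. All these processes are independent. Rank the cutpoints as $\eta_1<\eta_2<\cdots$, and let $z_k$ be the joinpoint of $\eta_k$. Equivalently, given
\[
m(dz)=\theta_0^2\,dz+\sum_{i\ge1}\theta_i\,\delta_{\xi_i}(dz),
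\]
the pairs $(\eta_k,z_k)$ form a Poisson process of intensity $\one\{z<y\}\,dy\,m(dz)$. Let $\cR_1=[0,\eta_1]$, rooted at $0$, and obtain $\cR_{k+1}$ by gluing $(\eta_k,\eta_{k+1}]$ to $\cR_k$ at $z_k$. The completion of the \emph{skeleton} $\bigcup_k\cR_k$ is the $\bth$-ICRT $(\cT,d)$.

Almost surely, $k^{-1}\sum_{j\le k}\delta_{\eta_j}$ converges weakly on $\cT$ to a probability measure $\mu$, and the leaves $\eta_j$ have the same array of heights and distances, in law, as a $\mu$-sample \cite{AP00,BR23}. We write $\bP^{\bth}$ for the law of $(\cT,d,\mu)$.

\begin{thm}\label{thm:main}
Let $\psi$ satisfy \eqref{eq:psi}. For every measurable $F:(0,\infty)\times\bTheta\times\mathbb T\to\R_+$,
\[
\bN\big[F(\zeta,\bth(\mathrm e),\cT_\psi)\big]=\int\bN\big(\zeta\in dr,\ \bth(\mathrm e)\in d\bth\big)\,\bE^{\bth}\big[F(r,\bth,\cT)\big].
\]
Moreover, $\bN(\bth(\mathrm e)\in\cdot)$ is the only measure $\Lambda$ on $\bTheta$ such that $\bN(\cT_\psi\in\cdot)=\int\Lambda(d\bth)\,\bP^{\bth}$.
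\end{thm}

To state the second result, let $b$ be a standard Brownian bridge, let $(\chi_i)$ be independent uniform variables on $[0,1]$, independent of $b$, and put
\[
Y^{\bth}_t=\theta_0b_t+\sum_{i\ge1}\theta_i\big(\one\{\chi_i\le t\}-t\big),\qquad 0\le t\le1 .
\]
The series converges uniformly a.s.\ \cite{Ka73}. For $\bth\in\bTheta$, the infimum of $Y^{\bth}$ is a.s.\ attained at a unique time $\rho$ (\cite{Kn96}; see \cite[Section 2]{AMP04}). The \emph{Vervaat transform} of $Y^{\bth}$ is $X^{\bth}_t=Y^{\bth}_{\rho+t \bmod 1}-\inf Y^{\bth}$. We also set
\[
\Psi_{\bth}(\lambda)=\tfrac12\theta_0^2\lambda^2+\sum_{i\ge1}\big(e^{-\lambda\theta_i}-1+\lambda\theta_i\big).
\]

\begin{thm}\label{thm:height}
Let $\bth\in\bTheta$ and $X=X^{\bth}$.
\begin{enumerate}[(i)]
\item As $\epsilon\to0$, $H^\epsilon_t(X)$ converges in $dt\otimes\PP$-measure to a finite limit $H_t$.
\item Almost surely $H$ codes a tree, and this tree has law $\bP^{\bth}$.
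\item $H$ has a.s.\ a continuous version if and only if $\int^\infty d\lambda/\Psi_{\bth}(\lambda)<\infty$. In that case the compact tree coded by this version is also distributed as the $\bth$-ICRT in the rooted Gromov--Hausdorff--Prokhorov sense.
\item If $\theta_0>0$, the continuous version is $H_t=2\theta_0^{-2}\Leb\{I_X(s,t):0\le s\le t\}$.
\end{enumerate}
\end{thm}

Part (iv) confirms the guess that follows Theorem 1 in \cite{AMP04}. We do not claim convergence at every fixed $t$ in (i); the tree depends only on the values of $H$ at almost all times.

When bridges exist, the mass can be fixed at any value and the mixing has a simple description. Suppose that
\begin{equation}\label{eq:K}
\int_\R\big|\E[e^{iuZ_s}]\big|\,du<\infty\quad\text{for all }s>0.
\end{equation}
Then $Z_s$ has a positive density $p_s(x)$, which is jointly continuous and is bounded for $s$ away from $0$. The excursion conditioned on $\zeta=r$ is the Vervaat transform of the bridge of $Z$ from $0$ to $0$ with length $r$ \cite{Mi01,UB14}. Replacing $\psi$ by $r\psi(\cdot/r)$ reduces matters to $r=1$. Let $\sigma$ be a subordinator with Laplace exponent $\psi'-\alpha$.

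\begin{cor}\label{cor:mass}
Assume \eqref{eq:psi} and \eqref{eq:K}. The L\'evy tree conditioned on $\zeta=1$ is the ICRT with random parameter $(\sqrt{2\beta},\bDelta)$, where $\bDelta$ is the sequence of ranked jumps of the bridge. In the corresponding Line-breaking Algorithm, for every $t>0$ and every measurable $F\ge0$,
\begin{equation}\label{eq:tilt}
\E\big[F(m[0,y];\,y\le t)\big]=\E\Big[F(\sigma_y;\,y\le t)\,\exp\Big(\int_0^t\sigma_y\,dy-\alpha t\Big)\frac{p_1(-\sigma_t)}{p_1(0)}\Big].
\end{equation}
\end{cor}

For a stable mechanism, the first assertion is the main theorem of \cite{Wa22} and the second is the construction of \cite{GH25}. The corollary establishes the extension conjectured in \cite{GH25}, with \eqref{eq:K} as the regularity condition. The weight in \eqref{eq:tilt} was found there, and was shown to be a martingale for a class of non-stable processes as well.

\subsection{Outline of the proof}\label{sec:outline}

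The first step concerns paths only. Under a density assumption it is the Vervaat identity of \cite{Ch97,Mi01,UB14} combined with Kallenberg's representation \cite{Ka73}. We need it in general.

\begin{prop}\label{prop:exc}
Under $\bN$, given $\zeta$ and $\bth(\mathrm e)=\bth$, the process $(\mathrm e_{\zeta t}/\zeta)_{0\le t\le1}$ has the law of $X^{\bth}$.
\end{prop}

The second step reads the values of $X^{\bth}$ off the ICRT. For this we decorate the tree with uniform marks, which are the angles of Blanc-Renaudie's plane ICRT \cite{BR22}.

A \emph{node} is either a hub $\xi_i$, with weight $w(\xi_i)=\theta_i$, or a joinpoint of colour $0$, with weight $0$. The upward directions at a node $z$ are the one that follows the half-line and one more for each $k$ with $z_k=z$. Each direction receives an independent uniform mark in $(0,1)$. If $z$ is a strict ancestor of $x$, let $v_x(z)$ be the mark of the direction from $z$ towards $x$, and write $v_j=v_{\eta_j}$. From now on $\cR_k$ is a \emph{marked tree}. It records the leaf labels $1,\dots,k$, the positions and indices of its hubs, and the marks of the directions that it uses at its hubs and branch points.

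The \emph{load} of a point $x$ of the skeleton is
\[
G(x)=\tfrac12\theta_0^2\hgt(x)+\sum_{z\text{ node, strict ancestor of }x}w(z)\,v_x(z).
\]
It plays the role of the total mass of the exploration process of \cite{LGLJ98}. For $i\ne j$, let $b=b_{ij}$ be the most recent common ancestor of $\eta_i$ and $\eta_j$, and define
\[
i\prec j\iff v_i(b)>v_j(b),\qquad \ell_{ij}=G(b)+w(b)\min\{v_i(b),v_j(b)\},\qquad \ell_{jj}=G(\eta_j).
\]
Let $(U_j)_{j\ge1}$ be i.i.d.\ uniform on $[0,1]$ and independent of $X=X^{\bth}$, and write $I=I_X$.

\begin{prop}\label{prop:array}
\begin{enumerate}[(i)]
\item The law of the marked tree $\cR_k$ is invariant under permutations of the leaf labels.
\item The arrays $(\one\{i\prec j\},\ell_{ij})_{i,j\ge1}$ and $(\one\{U_i<U_j\},I(U_i,U_j))_{i,j\ge1}$ have the same law.
\end{enumerate}
\end{prop}

We may therefore put $(X,(U_j))$ and the marked ICRT on one probability space in such a way that, almost surely,
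\begin{equation}\label{eq:coupling}
U_i<U_j\iff i\prec j,\qquad I(U_i,U_j)=\ell_{ij},\qquad X_{U_j}=\ell_{jj}\qquad(i,j\ge1).
\end{equation}
The third step is the central one. A moment of the integral \eqref{eq:Heps} is an expectation over a few extra uniform times, which \eqref{eq:coupling} turns into a few extra leaves. So a second moment argument needs only the first three branches of the ICRT.

\begin{prop}[Recovery of the heights]\label{prop:heights}
In the coupling \eqref{eq:coupling}, $H^\epsilon_{U_j}(X)\to\hgt(\eta_j)$ in probability as $\epsilon\to0$, for every $j$.
\end{prop}

Uniqueness of the mixing comes from the last statement. It is a variant of the recovery of hubs from degrees in \cite{Wa22}, with a normalisation that does not involve $\bth$.

\begin{prop}[Recovery of the parameter]\label{prop:param}
There is a measurable map $\vartheta:\mathbb T\to\bTheta$ such that $\bP^{\bth}(\vartheta(\cT)=\bth)=1$ for every $\bth\in\bTheta$.
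\end{prop}

\noindent{\bf Notation.} We denote by $\llb x,x'\rrb$ the path between two points of a tree, and we identify the skeleton with $\R_+$ as a set. We write $V_i$ for the mark of the direction that follows the half-line at $\xi_i$, and
\[
A(y)=\tfrac12\theta_0^2y+\sum_{i\ge1}\theta_iV_i\one\{\xi_i\le y\}.
\]
Along the interior of a branch, the load grows by the increments of $A$. Since $\bth\in\bTheta$, almost surely $m$ charges every open interval of $\R_+$; if $\theta_0=0$, every such interval contains infinitely many hubs.

\section{Some properties of L\'evy excursions}\label{sec:exc}

In this section paths start from $0$ and have a finite lifetime. We write $\omega^{[s,t]}=(\omega_{s+u}-\omega_s)_{0\le u\le t-s}$, and $\circ$ denotes concatenation. Let $T_x=\inf\{t:Z_t<-x\}$, which is finite since $\alpha\ge0$. We use standard excursion theory, as in \cite[Chapters IV and VII]{Be96}.

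\begin{lem}\label{lem:loop}
For every measurable $F\ge0$,
\[
\int_0^\infty dr\,\E\big[F(Z^{[0,r]});\,Z_r<0\big]=\int_0^\infty dx\,(\PP\otimes\bN)\Big[\int_0^\zeta du\,F\big(\mathrm e^{[u,\zeta]}\circ Z^{[0,T_x]}\circ\mathrm e^{[0,u]}\big)\Big].
\]
The path on the right ends at $-x$.
\end{lem}

\begin{proof}
As $Z$ has unbounded variation, it spends no time at its running infimum. We split the integral in $r$ over the excursion intervals and apply the compensation formula. The left-hand side becomes
\[
\int_0^\infty dy\,(\PP\otimes\bN)\Big[\int_0^\zeta du\,F\big(Z^{[0,T_y]}\circ\mathrm e^{[0,u]}\big)\one\{\mathrm e_u<y\}\Big].
\]
Substitute $y=\mathrm e_u+x$. There are no negative jumps, so $Z^{[0,T_y]}$ is a first passage to $-\mathrm e_u$ followed by an independent first passage to $-x$. By the Markov property under $\bN$, the first piece has the conditional law of $\mathrm e^{[u,\zeta]}$ given $\mathrm e^{[0,u]}$.
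\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exc}]
For a path $\omega$ with lifetime $r$, put $\bar\omega_t=(\omega_{rt}-t\omega_r)/r$ for $0\le t\le1$. Let $f(y)$ be a bounded continuous function of finitely many values $y_{t_1},\dots,y_{t_n}$, and let $\hat f(\bth)=\E[f(Y^{\bth})]$. Since $\E[(Y^{\bth}_t-Y^{\bth'}_t)^2]\le\|\bth-\bth'\|^2$, the function $\hat f$ is continuous for the $\ell^2$-norm.

Take $\omega=Z^{[0,r]}$ with $r$ fixed. Given the sizes of its jumps, their times are independent and uniform. The bridge of its Brownian part is independent of the jumps and of the Brownian endpoint. Hence, given $\bDelta(\omega)$ and $\omega_r$, the path $\bar\omega$ has the law of $Y^{\bth(\omega)}$.

Let $g$ be bounded and continuous on $(0,\infty)\times\ell^2$, and zero unless its first argument lies in some $[1/C,C]$. By the previous paragraph, the left-hand side of Lemma~\ref{lem:loop} takes the same value for the two functionals
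\[
\epsilon^{-1}\one\{\omega_r>-\epsilon\}\,g(r,\bDelta(\omega))\,f(\bar\omega)
\qquad\text{and}\qquad
\epsilon^{-1}\one\{\omega_r>-\epsilon\}\,g(r,\bDelta(\omega))\,\hat f(\bth(\omega)).
\]
On the right-hand side these functionals produce averages over $x\in(0,\epsilon)$. As $x\downarrow0$, the lifetime of $Z^{[0,T_x]}$ and the sum of its squared jumps tend to $0$ a.s. So the concatenated path $\omega$ has lifetime tending to $\zeta$, and $\bDelta(\omega)\to\bDelta(\mathrm e)$ in $\ell^2$. For all but countably many $u$, the values $\bar\omega_{t_i}$ converge to those of
\[
B^u_t=\big(\mathrm e_{(u+t\zeta)\bmod\zeta}-\mathrm e_u\big)/\zeta .
\]
The integrands are bounded and vanish when $\zeta>C$, and $\bN[\zeta;\,\zeta\le C]<\infty$. Dominated convergence as $\epsilon\to0$ gives
\[
\bN\Big[g(\zeta,\bDelta(\mathrm e))\int_0^\zeta f(B^u)\,du\Big]=\bN\big[\zeta\,g(\zeta,\bDelta(\mathrm e))\,\hat f(\bth(\mathrm e))\big].
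\]
Thus, given $(\zeta,\bth(\mathrm e))$, and with $u$ uniform on $[0,\zeta]$, the path $B^u$ has the law of $Y^{\bth(\mathrm e)}$. It attains its infimum at time $1-u/\zeta$, so its Vervaat transform is $(\mathrm e_{\zeta t}/\zeta)_{0\le t\le1}$.
\end{proof}

\section{Marked spanning trees of the ICRT}

We first prove Proposition~\ref{prop:array} for finitely many weights, where it is an exact combinatorial identity, and then take a limit. The finite case adds marks to the birthday construction of $\mathbf p$-trees \cite{CP00} and to their description by a last-in-first-out (LIFO) queue \cite{LGLJ98,AMP04,Wa22}.

\subsection{Finitely many weights and the LIFO queue}

The marked trees $\cR_k$ and the excursion $X$ still make sense if $\theta_0=0$ and $(\theta_i)_{i\ge1}$ is replaced by a finite list of positive weights $w_1,\dots,w_n$.

\begin{lem}\label{lem:finite}
Both statements of Proposition~\ref{prop:array} hold for a finite list of weights.
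\end{lem}

\begin{proof}
Let $W=\sum_iw_i$, $p_i=w_i/W$ and $p(S)=\sum_{i\in S}p_i$. A \emph{configuration} is a rooted graph tree with $k$ labelled leaves, whose other vertices form a set $S\subset\{1,\dots,n\}$, together with a mark in $(0,1)$ on each edge. Consider the measure on configurations given by
\begin{equation}\label{eq:Q}
p(S)\prod_{\text{edges }a}p_{o(a)}\,dv_a ,
\end{equation}
where $o(a)$ is the endpoint of $a$ closer to the root and $v_a$ is the mark. We show that both models produce \eqref{eq:Q}.

\smallskip\noindent\emph{Line-breaking.}
Superpose the $n$ Poisson processes. Attach to each point its colour and the mark of the direction in which the half-line continues after it. These pairs are i.i.d.\ with law $p_i\,dv$, and are independent of the gaps between points. Each point before $\eta_k$ opens an edge, which leaves the hub of its colour and ends at the next point. That next point is a new hub if its colour is new, and a leaf otherwise.

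Conversely, given a configuration, read its edges along the path to leaf $1$, then along the new part of the path to leaf $2$, and so on. This is the only sequence of colours and marks that produces it. The only further requirement is that the next colour belongs to $S$. Hence the configuration of $\cR_k$ has law \eqref{eq:Q}. The edge lengths and the height of the first hub are i.i.d.\ exponential with rate $W$, independent of the configuration. Since \eqref{eq:Q} is symmetric in the leaf labels, (i) follows.

\smallskip\noindent\emph{The queue.}
The path $X$ is the workload of a LIFO queue whose server has speed $W$. Customer $j$ arrives at time $t_j=\chi_j-\rho\bmod1$ and brings an amount $w_j$ of work. The parent of $j$ is the customer it interrupts. We mark the edge between them by the fraction $u_j$ of the parent's work that remains at time $t_j$.

For fixed $i$, the variables $\chi_j-\chi_i\bmod1$, $j\ne i$, are independent and uniform. So the probability that $i$ arrives first and the others arrive at times in $dt_j$ is $\prod_{j\ne i}dt_j$, on the set where the workload stays positive on $(0,1)$. Up to null sets, this set is in bijection with the marked trees on $\{1,\dots,n\}$ rooted at $i$: the inverse map runs the queue and lets $j$ arrive when a fraction $u_j$ of its parent's work remains.

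Once the tree and the order of the marks among siblings are fixed, $Wt_j$ equals the total work of the customers who have left before $t_j$, plus the work already done on the strict ancestors of $j$. This is an affine function of the marks on the path from the root to $j$, in which $u_j$ has coefficient $-w_{\mathrm{parent}(j)}$. The Jacobian is therefore triangular, and the marked tree has law $\prod_{j\ne\mathrm{root}}p_{\mathrm{parent}(j)}\,du_j$.

At time $U_l$, the customer in service and the remaining fraction of its work have law $p_i\,dv$, independently of $X$ and for different $l$. Attach leaf $l$ to this customer with this mark, for $l\le k$, and keep only the leaves and the set $S$ of their ancestors. We sum over the parents of the customers outside $S$ with Cayley's forest formula \cite{Pi02}:
\[
\sum_{\text{forests on $\{1,\dots,n\}$ with root set }S}\ \prod_{j\notin S}p_{\mathrm{parent}(j)}=p(S).
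\]
We obtain \eqref{eq:Q} again.

It remains to compare the arrays. The workload at $U_j$ is the remaining work of the ancestors of leaf $j$, which is $\ell_{jj}$. Let $b$ be the last common ancestor of leaves $i$ and $j$. The remaining work of $b$ decreases with time, so $U_i<U_j$ if and only if $v_i(b)>v_j(b)$. Suppose this holds. During $[U_i,U_j]$ the strict ancestors of $b$ are waiting, with total remaining work $G(b)$, and the remaining work of $b$ is at least $w_bv_j(b)$. The workload tends to $G(b)+w_bv_j(b)$ just before the branch towards $j$ begins. Hence $I(U_i,U_j)=\ell_{ij}$.
\end{proof}

\subsection{Convergence of the marked trees}

\begin{proof}[Proof of Proposition~\ref{prop:array}]
We apply Lemma~\ref{lem:finite} to the list made of $\theta_1,\dots,\theta_n$ and $n$ \emph{small} weights equal to $\theta_0/\sqrt n$, with zeros deleted. The associated objects carry a superscript $n$.

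\smallskip\noindent\emph{The paths.}
The small weights contribute $\theta_0$ times a uniform empirical process to the bridge $Y^n$. By Donsker's theorem and Skorokhod's representation, we may assume that $Y^n\to Y^{\bth}$ uniformly a.s. Since $Y^{\bth}$ has a unique infimum point, $\rho^n\to\rho$ on the circle $\R/\mathbb Z$.

Take i.i.d.\ uniform points $U'_j$ on the circle, independent of the bridges, and realise the uniform times as $U^n_j=U'_j-\rho^n$ and $U_j=U'_j-\rho$. For $n$ large, $U^n_1,\dots,U^n_k$ are in the same order as $U_1,\dots,U_k$. Moreover, $I_{X^n}(U^n_i,U^n_j)$ is then the infimum of $Y^n-\inf Y^n$ over a fixed arc, namely the arc between $U'_i$ and $U'_j$ that avoids $\rho$. Hence it converges to $I(U_i,U_j)$.

\smallskip\noindent\emph{The trees.}
Fix $L>0$, and use the same Poisson processes and marks for the colours $1,\dots,n$ in both constructions. The probability that a colour $i>n$ of $\bth$ has a cutpoint in $[0,L]$ is at most $L^2\sum_{i>n}\theta_i^2\to0$. The probability that some small weight has three points in $[0,L]$ is $O(n^{-1/2})$.

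For each small weight, record its second point $y$, its first point $z$, and their two marks. On $\{z<y\le L\}$ these records form a binomial point process with $n$ trials and intensity $\theta_0^2e^{-\theta_0y/\sqrt n}\,dy\,dz\,dv\,dv'$. It converges in total variation to the marked Poisson process of colour $0$. We can thus couple the two constructions so that, with probability tending to $1$, they have the same cutpoints in $[0,L]$, the same joinpoints for them, and the same marks at these joinpoints.

The contribution of the small weights to $A^n(y)$ has mean $\frac12\theta_0\sqrt n\,(1-e^{-\theta_0y/\sqrt n})\to\frac12\theta_0^2y$, and variance at most $\theta_0^3y/\sqrt n$. It is monotone in $y$, so it converges uniformly on $[0,L]$ in probability. It follows that $A^n\to A$ in the same sense.

Suppose that the coupling succeeds and that $\eta_k\le L$. Then the two orders agree on $\{1,\dots,k\}$. Each $\ell_{ij}$ with $i,j\le k$ is a finite sum of increments of $A$ over open intervals of the half-line, and of terms $w(z)v$ at joinpoints. The entry $\ell^n_{ij}$ is the same sum with $A^n$ in place of $A$, and with $\theta_0/\sqrt n$ in place of the zero weights. As $L$ is arbitrary, $\ell^n_{ij}\to\ell_{ij}$ in probability. This proves (ii).

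Finally, fix $n_0$, and forget all hubs other than $\xi_1,\dots,\xi_{n_0}$, while keeping the marks at the branch points. The reduced versions of $\cR^n_k$ and $\cR_k$ coincide with probability tending to $1$. So the latter has a law invariant under relabelling of the leaves. Letting $n_0\to\infty$ proves (i).
\end{proof}

\section{Recovery of the heights and of the parameter}\label{sec:recov}

\subsection{Two estimates}

For $\lambda>0$, put
\[
a_i=\E\big[1-e^{-\lambda\theta_iV_i}\big]=1-\frac{1-e^{-\lambda\theta_i}}{\lambda\theta_i},\qquad
\phi=\frac{\Psi_{\bth}(\lambda)}{\lambda}=\frac{\lambda\theta_0^2}2+\sum_{i\ge1}\theta_ia_i .
\]
The dependence on $\lambda$ is left implicit. As $\lambda\to\infty$ we have $a_i\uparrow1$, so $\phi\to\infty$ because $\bth\in\bTheta$.

Let $\cF_k$ be the $\sigma$-field generated by the marked tree $\cR_k$, and let $M_k=m[0,\eta_k]$, which is positive and finite. Given $\cF_k$, the joinpoint $z_k$ has law $m|_{[0,\eta_k]}/M_k$, and the mark of the new direction is uniform. These two variables are independent of the branch $(\eta_k,\eta_{k+1}]$ with its hubs and marks. The colours not yet seen start afresh at $\eta_k$.

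\begin{lem}\label{lem:q}
Let $q_k=\E\big[e^{-\lambda(A(\eta_{k+1})-A(\eta_k))}\mid\cF_k\big]$. Then
\[
q_k\le\frac{M_k}{\phi}+\frac{\|\bth\|^2}{\phi^2},\qquad\text{and}\qquad \phi\,q_k\to M_k\ \text{ a.s.\ as }\lambda\to\infty .
\]
\end{lem}

\begin{proof}
Let $S=\{i:\xi_i<\eta_k\}$, and define
\[
\Gamma_y=\one\{\eta_{k+1}>\eta_k+y\}\,e^{-\lambda(A(\eta_k+y)-A(\eta_k))},\qquad g(y)=\E[\Gamma_y\mid\cF_k].
\]
A colour $i\notin S$ creates no cutpoint in $(\eta_k,\eta_k+y]$ exactly when it has at most one point there. Therefore
\[
g(y)=\exp\Big(-M_ky-\frac{\theta_0^2y^2}2-\frac{\lambda\theta_0^2y}2\Big)\prod_{i\notin S}e^{-\theta_iy}\big(1+\theta_iy(1-a_i)\big).
\]
Using $e^{x-x^2/2}\le1+x\le e^x$ for $x\ge0$, and $0\le\sum_{i\in S}\theta_ia_i\le M_k$, we get
\begin{equation}\label{eq:g}
e^{-(\phi+M_k)y-\|\bth\|^2y^2/2}\le g(y)\le e^{-\phi y}.
\end{equation}
The same product formula gives $\E[\one\{\xi_i\le\eta_k+y\}\Gamma_y\mid\cF_k]\le\theta_iy\,g(y)$ for $i\notin S$. Cutpoints arrive at rate $m[0,\cdot\,]$, so
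\[
q_k=\int_0^\infty\E\big[m[0,\eta_k+y]\,\Gamma_y\mid\cF_k\big]\,dy .
\]
The integrand lies between $M_kg(y)$ and $(M_k+\|\bth\|^2y)g(y)$. Both claims now follow from \eqref{eq:g}.
\end{proof}

\begin{lem}\label{lem:B}
Let $B(y)=\frac12\lambda\theta_0^2y+\sum_{i:\,\xi_i\le y}\big(1-e^{-\lambda\theta_i(1-V_i)}\big)$. Then $B(\eta_1)/\phi\to\eta_1$ in probability as $\lambda\to\infty$.
\end{lem}

\begin{proof}
The mean of $B(y)$ is $\frac12\lambda\theta_0^2y+\sum_i(1-e^{-\theta_iy})a_i$, which lies between $y\phi-\|\bth\|^2y^2/2$ and $y\phi$. The summands are independent and take values in $[0,1]$, so the variance is at most $y\phi$. Hence $B(y)/\phi\to y$ in probability. By monotonicity in $y$ the convergence is locally uniform, and we may evaluate at $\eta_1$.
\end{proof}

\subsection{Recovery of the heights}

\begin{proof}[Proof of Proposition~\ref{prop:heights}]
We first treat an exponential version of \eqref{eq:Heps}. Let
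\[
K_\lambda=\lambda\int_0^{U_1}e^{-\lambda(X_s-I(s,U_1))}\,ds,\qquad
J_j=\lambda\,\one\{j\prec1\}\,e^{-\lambda(\ell_{jj}-\ell_{1j})}\in[0,\lambda]\quad(j\ge2).
\]
By \eqref{eq:coupling} and the law of large numbers given $(X,U_1)$, we have $K_\lambda=\lim_nn^{-1}\sum_{j=2}^nJ_j$ a.s. Proposition~\ref{prop:array}(i) then gives
\[
\E[K_\lambda\mid\cF_1]=\E[J_2\mid\cF_1],\qquad\E[K_\lambda^2\mid\cF_1]=\E[J_2J_3\mid\cF_1].
\]
We write $B=B(\eta_1)$. The limits in the next two paragraphs are in probability, as $\lambda\to\infty$.

\smallskip\noindent\emph{First moment.}
Suppose that $z_1=\xi_i$ and that the new direction has mark $v$. Then $2\prec1$ if and only if $v>V_i$, in which case
\[
\ell_{22}-\ell_{12}=\theta_i(v-V_i)+A(\eta_2)-A(\eta_1).
\]
If $z_1$ has colour $0$, then $2\prec1$ with probability $1/2$, and $\ell_{22}-\ell_{12}=A(\eta_2)-A(\eta_1)$. Integrating over $z_1$ and the new marks, and applying Lemmas~\ref{lem:q} and~\ref{lem:B}, we find
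\begin{equation}\label{eq:first}
\E[J_2\mid\cF_1]=\frac{\lambda}{M_1}\Big(\frac{\theta_0^2\eta_1}2+\sum_{\xi_i<\eta_1}\theta_i\int_{V_i}^1e^{-\lambda\theta_i(v-V_i)}dv\Big)q_1=\frac{B}{M_1}\,q_1\longrightarrow\eta_1 .
\end{equation}

\smallskip\noindent\emph{Second moment.}
Let $C=1+\|\bth\|^2/(\phi M_1)$, which tends to $1$. Since $M_2\ge M_1$, Lemma~\ref{lem:q} gives $q_2/M_2\le C/\phi$. If the third branch is glued to the first one, the computation above applies again:
\[
\E\big[J_3\one\{z_2<\eta_1\}\mid\cF_2\big]=\frac{B}{M_2}\,q_2\le\frac{CB}{\phi}.
\]
Suppose instead that $z_2\in(\eta_1,\eta_2)$, and that the new direction has mark $v$. Then $\ell_{13}=\ell_{12}\le G(z_2)$, while $\ell_{33}=G(z_2)+w(z_2)v+A(\eta_3)-A(\eta_2)$. Integrating $\lambda e^{-\lambda w(z_2)v}$ over $z_2$ and $v$, we obtain
\[
\E\big[J_3\one\{z_2>\eta_1\}\mid\cF_2\big]\le\frac{D}{M_2}\,q_2\le\frac{CD}{\phi},\qquad
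D=\lambda\theta_0^2(\eta_2-\eta_1)+\sum_{\eta_1<\xi_i<\eta_2}\big(1-e^{-\lambda\theta_i}\big).
\]
Now $J_2$ is $\cF_2$-measurable, and $D$ depends only on the second branch. Integrating over $z_1$ as in \eqref{eq:first} gives
\begin{equation}\label{eq:second}
\E[J_2J_3\mid\cF_1]\le\frac{CB}{\phi}\Big(\E[J_2\mid\cF_1]+\frac1{M_1}\E\big[D\,e^{-\lambda(A(\eta_2)-A(\eta_1))}\mid\cF_1\big]\Big).
\end{equation}
To bound the last term, put
\[
\Sigma=\tfrac12\lambda\theta_0^2(\eta_2-\eta_1)+\sum_{\eta_1<\xi_i<\eta_2}a_i .
\]
Concavity of $v\mapsto1-e^{-\lambda\theta_iv}$ gives $1-e^{-\lambda\theta_i}\le2a_i$, so $D\le2\Sigma$. Averaging over the marks $V_i$ of the second branch replaces $e^{-\lambda\theta_iV_i}$ by $1-a_i\le e^{-a_i}$. The last conditional expectation in \eqref{eq:second} is therefore at most $2\E[\Sigma e^{-\Sigma}\mid\cF_1]$. We have $\Sigma\to\infty$ a.s., because either $\theta_0>0$ or the second branch carries infinitely many hubs. So this bound tends to $0$ by bounded convergence.

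The right-hand side of \eqref{eq:second} thus tends to $\eta_1^2$. Together with \eqref{eq:first}, this shows that $\E[(K_\lambda-\eta_1)^2\mid\cF_1]\to0$, and hence
\begin{equation}\label{eq:Kcv}
K_\lambda\longrightarrow\eta_1=\hgt(\eta_1)\quad\text{in probability.}
\end{equation}

\smallskip\noindent\emph{From $K_\lambda$ to $H^\epsilon$.}
Let $\nu_\epsilon$ be the image of the measure $\epsilon^{-1}\one\{0\le s\le U_1\}\,ds$ under $s\mapsto(X_s-I(s,U_1))/\epsilon$. Then $H^\epsilon_{U_1}(X)=\nu_\epsilon[0,1)$, and the Laplace transform of $\nu_\epsilon$ at $c>0$ is $c^{-1}K_{c/\epsilon}$.

By \eqref{eq:Kcv}, any sequence $\epsilon\to0$ has a subsequence along which, a.s., these transforms tend to $\eta_1/c$ for all rational $c>0$. By monotonicity this holds for all $c>0$. The continuity theorem for Laplace transforms \cite[Section XIII.1]{Fe71} shows that $\nu_\epsilon$ converges vaguely to $\eta_1\Leb$ along the subsequence, so $\nu_\epsilon[0,1)\to\eta_1$. This proves the case $j=1$.

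For general $j$, the variable $H^\epsilon_{U_j}(X)$ is the a.s.\ limit of the averages over $l$ of $\epsilon^{-1}\one\{l\prec j,\ \ell_{ll}<\ell_{lj}+\epsilon\}$. So by Proposition~\ref{prop:array}(i), the law of $H^\epsilon_{U_j}(X)-\hgt(\eta_j)$ does not depend on $j$.
\end{proof}

\subsection{Recovery of the parameter}

\begin{proof}[Proof of Proposition~\ref{prop:param}]
The total length of $\cR_k$ is $\eta_k$, which tends to infinity. For $k$ large, the degree of $\xi_i$ in $\cR_k$ is two plus the number of cutpoints of colour $i$ before $\eta_k$. By the law of large numbers, this degree divided by $\eta_k$ tends to $\theta_i$ a.s. The other branch points keep degree $3$ in all later trees. Their number in $\cR_k$ is the number of cutpoints of colour $0$ before $\eta_k$; divided by $\eta_k^2$, it tends to $\theta_0^2/2$ a.s.

These limits, once ranked, do not use the marks or the indices of the hubs. They define one measurable function of the array of heights and distances of the leaves, which equals $\bth$ a.s.\ for every $\bth$. For $T\in\mathbb T$, apply this function to a $\mu$-sample of $T$. Let $\vartheta(T)$ be the outcome if it is a.s.\ equal to a constant in $\bTheta$, and a fixed element of $\bTheta$ otherwise. The law of the sampled array depends measurably on $T$, so $\vartheta$ is measurable.
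\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{The height process of an exchangeable excursion}

Let $x,x'$ be points of the skeleton, with $x$ a strict ancestor of $x'$. We say that leaf $l$ \emph{leaves $\llb x,x'\rrb$ on the right} at $z$ if the most recent common ancestor $z$ of $\eta_l$ and $x'$ is interior to $\llb x,x'\rrb$, and $v_l(z)<v_{x'}(z)$. It leaves \emph{on the left} if the last inequality is reversed.

\begin{lem}\label{lem:dense}
Almost surely, for all such $x,x'$ and all $\delta>0$, infinitely many leaves $l$ leave $\llb x,x'\rrb$ on the right at a point within distance $\delta$ of $\eta_l$. The same holds on the left. In particular, the leaves $\eta_l$ are dense in $\cT$.
\end{lem}

\begin{proof}
The path $\llb x,x'\rrb$ contains an open interval $O$ of the half-line, with rational endpoints, along which it follows the half-line. Consider the cutpoints whose joinpoint lies in $O$ and whose direction has a smaller mark than the half-line direction there. Given $m$ and $(V_i)$, they form on $(\sup O,\infty)$ a Poisson process of constant rate $\frac12\theta_0^2|O|+\sum_{\xi_i\in O}\theta_iV_i>0$. Infinitely many of them are followed by another one within distance $\delta$. The branch starting at such a cutpoint has length less than $\delta$, and its end is a suitable leaf. The left side is symmetric.
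\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
We work in the coupling \eqref{eq:coupling}.

\smallskip\noindent(i)
By Proposition~\ref{prop:heights}, $H^\epsilon_{U_1}(X)$ is Cauchy in probability. The pair $(U_1,X)$ has law $dt\otimes\PP$, so $H^\epsilon_t(X)$ converges in measure to a measurable function $H_t$ of $(t,X)$. Moreover, $H_{U_j}=\hgt(\eta_j)$ for all $j$ a.s.

\smallskip\noindent(ii)
Let $i\prec j$ and $b=b_{ij}$. The other $U_l$ are independent of $(X,U_i,U_j)$, so a.s.
\[
\essinf_{[U_i,U_j]}H=\inf\{H_{U_l}:U_i<U_l<U_j\}=\inf\{\hgt(\eta_l):i\prec l\prec j\}.
\]
A leaf that does not descend from $b$ either precedes both $i$ and $j$ or follows both. Hence the last infimum is at least $\hgt(b)$. By Lemma~\ref{lem:dense}, there are leaves $l$ arbitrarily close to $b$ that leave $\llb b,\eta_i\rrb$ on the right, and they satisfy $i\prec l\prec j$. So the infimum equals $\hgt(b)$, and
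\begin{equation}\label{eq:dist}
d_H(U_i,U_j)=d(\eta_i,\eta_j)\qquad\text{for all }i,j,\text{ a.s.}
\end{equation}
Fix $n$, and consider the empirical law of the heights and mutual distances of $n$ leaves chosen among the first $k$. As $k\to\infty$, it converges to the law sampled from $(\cT,d,\mu)$, because $k^{-1}\sum_{j\le k}\delta_{\eta_j}\to\mu$. By \eqref{eq:dist} and the law of large numbers for $U$-statistics given $X$, it also converges to the law sampled from $H$. Therefore $H$ codes $(\cT,d,\mu)$.

\smallskip\noindent(iii)
We show that, almost surely, $H$ has a continuous version if and only if $\cT$ is compact. If $H$ has a continuous version, \eqref{eq:dist} shows that the dense set $\{\eta_j\}$ is totally bounded, so $\cT$ is compact.

Suppose that $\cT$ is compact. We claim that the map $U_j\mapsto\eta_j$ is uniformly continuous. If not, there are $\delta>0$ and $i_n\prec j_n$ with $U_{j_n}-U_{i_n}\to0$ and $d(\eta_{i_n},\eta_{j_n})\ge8\delta$. Let $b_n=b_{i_nj_n}$. Passing to a subsequence, we may assume that $d(b_n,\eta_{i_n})\ge4\delta$ for all $n$; the case of $j_n$ is symmetric, with left in place of right. By compactness, we may also assume that $d(\eta_{i_n},\eta_{i_1})<\delta$ for all $n$.

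Let $x$ and $x'$ be the ancestors of $\eta_{i_1}$ at distances $2\delta$ and $\delta$ from it. For every $n$, the point $x'$ is an ancestor of $\eta_{i_n}$, and $b_n$ is a strict ancestor of $x$. Choose two distinct leaves $l,l'$ that leave $\llb x,x'\rrb$ on the right. Both lie between $i_n$ and $j_n$ for all $n$. Hence $U_{j_n}-U_{i_n}\ge|U_l-U_{l'}|>0$, a contradiction.

The map thus extends to a continuous $p:[0,1]\to\cT$. It is onto, because the leaves are dense. It sends $\Leb$ to $\mu$, as one sees from the empirical measures. Put $\hat H=\hgt\circ p$. On each rational interval, the essential infimum and supremum of $H$ are a.s.\ its infimum and supremum over the points $U_j$ in the interval, and these are the infimum and supremum of $\hat H$. So $H=\hat H$ a.e. By continuity, \eqref{eq:dist} extends to $d_{\hat H}(s,t)=d(p(s),p(t))$ for all $s,t$.

Finally, $p(0)$ is the root. Otherwise some leaf $l$ would leave the path from the root to $p(0)$ on the left, and would precede all leaves near $p(0)$. This is impossible, since $\eta_j\to p(0)$ when $U_j\to0$. In the same way $p(1)$ is the root. Hence $\cT$, with its root and its measure, is the compact tree coded by $\hat H$.

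By \cite[Theorem 3.3]{BR23} and scaling, $\cT$ is a.s.\ compact if and only if $\int^\infty d\lambda/(\lambda\,\E[m[0,\lambda]])<\infty$. Here $\E[m[0,\lambda]]=\Psi'_{\bth}(\lambda)$. This function is increasing, concave and zero at $0$, so $\Psi_{\bth}(\lambda)\le\lambda\Psi'_{\bth}(\lambda)\le2\Psi_{\bth}(\lambda)$. The criterion follows.

\smallskip\noindent(iv)
For $j\prec1$ we have $I(U_j,U_1)=\ell_{1j}=A(b_{1j})$. The times $U_j$ with $j\prec1$ are dense in $[0,U_1]$, and the corresponding points $b_{1j}$ are dense in $[0,\eta_1]$ by Lemma~\ref{lem:dense}. The range of a monotone function differs only by a countable set from the closure of its values on a dense set. Applying this to $I(\cdot,U_1)$ and to $A$ gives
\[
\Leb\{I(s,U_1):0\le s\le U_1\}=\Leb\big(A([0,\eta_1])\big)=\tfrac12\theta_0^2\eta_1=\tfrac12\theta_0^2H_{U_1}.
\]
So the formula holds for a.e.\ $t$. Its right-hand side is continuous in $t$ \cite[Section 2]{AMP04}, and is therefore the continuous version of $H$.
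\end{proof}

\subsection{L\'evy trees as mixings}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X_t=\mathrm e_{\zeta t}/\zeta$. A change of variables in \eqref{eq:Heps} gives $H^\epsilon_{\zeta t}(\mathrm e)=H^{\epsilon/\zeta}_t(X)$. Condition on $\zeta=r$ and $\bth(\mathrm e)=\bth$. By Proposition~\ref{prop:exc}, $X$ has the law of $X^{\bth}$. For almost every $(r,\bth)$, the sequence $H^{\epsilon_k/r}_t(X)$ converges almost everywhere to $H_{\zeta t}(\mathrm e)$. So $(H_{\zeta t}(\mathrm e))_{0\le t\le1}$ is a version of the limit in Theorem~\ref{thm:height}(i). By Theorem~\ref{thm:height}(ii), it codes a tree whose conditional law is $\bP^{\bth}$. This is the stated identity.

If $\bN(\cT_\psi\in\cdot)=\int\Lambda(d\bth)\,\bP^{\bth}$, then Proposition~\ref{prop:param} gives $\Lambda=\bN(\vartheta(\cT_\psi)\in\cdot)$. Hence $\Lambda$ is unique.
\end{proof}

\subsection{L\'evy trees with a prescribed mass}

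\begin{proof}[Proof of Corollary~\ref{cor:mass}]
Let $\PP^{\mathrm{br}}$ be the law of the bridge of length $1$. On $[0,s]$ with $s<1$, it has density $p_{1-s}(-Z_s)/p_1(0)$ with respect to $\PP$. The bridge has exchangeable increments, so by \cite{Ka73} it is a mixing of the processes $Y^{\bth}$, with $(\theta_i)_{i\ge1}$ its ranked jumps. By absolute continuity on $[0,s]$, the continuous part of its quadratic variation gives $\theta_0^2=2\beta$, and $\bth\in\bTheta$ a.s. The first assertion follows from Theorem~\ref{thm:height}.

For the second, attach to each jump $\Delta Z_u$ an independent exponential variable $\xi_u$ of rate $\Delta Z_u$. For $s\le1$, let $m^s$ be the restriction to $[0,t]$ of
\[
2\beta s\,dy+\sum_{u\le s}\Delta Z_u\,\delta_{\xi_u}(dy),
\]
and let $|m^s|$ be its total mass. Under $\PP^{\mathrm{br}}$, $m^1$ is the restriction of $m$ to $[0,t]$.

Under $\PP$, the pairs (location, size) of the atoms of $m^s$ form a Poisson process of intensity $s\,xe^{-xy}\,dy\,\pi(dx)$. This process is independent of the remaining jumps and of the Brownian part. So $Z_s-|m^s|$ is independent of $m^s$, and its Laplace transform at $\lambda$ is the exponential of $s$ times
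\[
\psi(\lambda)+2\beta t\lambda+\int(1-e^{-\lambda x})(1-e^{-tx})\,\pi(dx)=\psi(\lambda+t)-\psi(t).
\]
It therefore has density $f_s(x)=e^{-tx-s\psi(t)}p_s(x)$. With $Z'$ an independent copy of $Z$, we obtain for $s<1$
\[
p_1(0)\,\E^{\mathrm{br}}[F(m^s)]=\E\big[F(m^s)\,f_s(-|m^s|-Z'_{1-s})\big].
\]
The function $f_s(x)$ is jointly continuous. It is also bounded on $[\frac12,1]\times\R$, since for $x<0$,
\[
p_s(x)\le2\|p_{s/2}\|_\infty\,\PP(Z_{s/2}\le x/2)\le2\|p_{s/2}\|_\infty\,e^{tx+s\psi(2t)/2}.
\]
As $s\uparrow1$, $m^s\to m^1$ in total variation, a.s.\ under both laws. Taking $F$ bounded and continuous, we conclude that
\begin{equation}\label{eq:br}
p_1(0)\,\E^{\mathrm{br}}[F(m^1)]=\E\big[F(m^1)\,e^{t|m^1|-\psi(t)}\,p_1(-|m^1|)\big].
\end{equation}
Finally, for bounded measurable $h\ge0$, the exponential formula gives
\[
\E\big[e^{-\int h\,dm^1}\big]=e^{-\int_0^t(\psi'(h(y)+y)-\psi'(y))\,dy}=e^{\psi(t)-\alpha t}\,\E\big[e^{-\int_0^t(h(y)+y)\,d\sigma_y}\big].
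\]
So the law of $m^1$ under $\PP$ has density $\exp(\psi(t)-\alpha t-\int_0^ty\,d\sigma_y)$ with respect to the law of $d\sigma$ on $[0,t]$. Inserting this in \eqref{eq:br} and using $t\sigma_t-\int_0^ty\,d\sigma_y=\int_0^t\sigma_y\,dy$ proves \eqref{eq:tilt}.
\end{proof}

\appendix
\section{Infimum and essential infimum of the L\'evy height process}\label{sec:app}

When Grey's condition fails, \cite{DuLG02} uses the lower semicontinuous version $H_t=\sup\operatorname{supp}\varrho_t$, where $\varrho$ is the exploration process of $Z$. We check that, for fixed $s<t$, the infimum and the essential infimum of this version on $[s,t]$ agree a.s. By Fubini's theorem and excursion theory, both then define the same tree.

For $a\ge0$, remove a mass $a$ from the top of $\varrho_s$. Let $h(a)$ be the supremum of the support of what remains, or $0$ if nothing remains. By \cite[Section 1.2]{DuLG02}, the support of $\varrho_s$ is an interval, so that $h$ is continuous and nonincreasing, and
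\[
H_u=h\big(Z_s-I_Z(s,u)\big)+H'_{u-s},\qquad u\ge s,
\]
where $H'$ is the height process of $Z_{s+\cdot}-Z_s$. Let $a_0=Z_s-I_Z(s,t)$, which is a.s.\ positive. The formula gives $\inf_{[s,t]}H\ge h(a_0)$.

For rational $a\in(0,a_0)$, the process $Z$ reaches $Z_s-a$ between times $s$ and $t$, and $H'$ starts afresh at the first such time. A height process tends to $0$ in probability at small times, so its essential infimum on every right neighbourhood of its starting time is $0$. Hence $\essinf_{[s,t]}H\le h(a)$. Letting $a\uparrow a_0$ shows that both infima equal $h(a_0)$.

\end{document}
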